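\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\LL{\mathcal L}
\def\DD{\mathcal D}
\def\p{\par\noindent}
\begin{document}

\title[The Dirac Equation with Moving Point Nuclei]
{The Dirac Equation with Moving and Colliding Point Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary 35Q41,
81Q10; Secondary 47B25, 47D06}
\thanks{{\it Key words and phrases.} Dirac--Coulomb operator,
Li\'enard--Wiechert potentials, self-adjoint extensions, unitary
propagators.}

\begin{abstract}
Kato and Yajima constructed the evolution of a Dirac electron in the
field of moving point nuclei which have atomic number $Z\le118$ and
never meet. We remove the restriction on the charges. For nuclei with
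$Z\le137$ we also allow collisions at nonzero relative velocity:
whatever the total charge, the evolution stays unitary and is the limit
of the evolutions with cut-off potentials.
\end{abstract}

\maketitle

\section{Introduction}
We write $L^2$ for $L^2(\RE^3;\CO^4)$, with scalar product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and $H^1$ for the
corresponding Sobolev space. The norm of $L^2(\Omega)$ is
$\|\cdot\|_\Omega$, $B_r$ is the ball $\{|x|<r\}$, and
$\alpha=(\alpha_1,\alpha_2,\alpha_3)$, $\beta$ are the Dirac matrices.
Apart from the bounded mass term $m\beta$, an electron in the field of a
point nucleus at rest is described by a self-adjoint extension of
$$
h^\circ_\nu:=-i\alpha\cdot\nabla-\frac{\nu}{|x|}\,,\qquad
D(h^\circ_\nu):=C_0^\infty(\RE^3\setminus\{0\};\CO^4)\,.
$$
Here $\nu\simeq Z/137.04$. The following facts are known (see \cite{T},
\cite{GM} for the extensions, and \cite{W}, \cite{KW}, \cite{ELS} for the
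last assertion; the mass term included there affects none of them).

\begin{theorem}\label{static}
The operator $h^\circ_\nu$ has self-adjoint extensions for every real
$\nu$. If $|\nu|<\sqrt3/2$ there is only one, with domain $H^1$. If
$|\nu|>\sqrt3/2$ there are infinitely many. If $|\nu|<1$ exactly one of
them, called distinguished, has its domain contained in that of
$|x|^{-1/2}$, and it is the strong resolvent limit, as
$\epsilon\downarrow0$, of
$$
h^\epsilon_\nu:=-i\alpha\cdot\nabla-\frac{\nu}{\max(|x|,\epsilon)}\,,
\qquad D(h^\epsilon_\nu):=H^1\,.
$$
\end{theorem}

Now take $N$ nuclei, with charges $\nu_j$, moving along curves $q_j$ with
velocities $v_j=\dot q_j$. We always assume
\begin{equation}\label{paths}
q_j\in C^3(\RE;\RE^3)\,,\qquad v_*:=\sup_{j,t}|v_j(t)|<1\,,\qquad
\sup_{j,t}|\dot v_j(t)|<\infty\,.
\end{equation}
Put $\gamma_v:=(1-|v|^2)^{-1/2}$, define the retarded time
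$s_j=s_j(t,x)$ by $t-s_j=|x-q_j(s_j)|$, and let
$$
r_j(t,x):=\gamma_{v_j(s_j)}\big(t-s_j-v_j(s_j)\cdot(x-q_j(s_j))\big)\,.
$$
The Dirac equation in the Li\'enard--Wiechert field of the nuclei is
\begin{equation}\label{dirac}
\LL\psi:=(\partial_t+\alpha\cdot\nabla+iV)\psi=0\,,
\end{equation}
\begin{equation}\label{LW}
V:=m\beta-\sum_{j=1}^N\nu_j\,
\frac{\gamma_{v_j(s_j)}\,(1-\alpha\cdot v_j(s_j))}{r_j}\,.
\end{equation}
By means of local pseudo-Lorentz transformations, Kato and Yajima proved
in \cite{KY} the following result, which we shall not use.

\begin{theorem}
Let the curves be sufficiently smooth and suppose that
$$
|\nu_j|<\sqrt3/2\,,\qquad q_j(t)\ne q_k(t)\quad\text{for all $t$ and all
$j\ne k$}\,.
$$
Then (\ref{dirac}) generates a unique unitary propagator which leaves
$H^1$ invariant.
\end{theorem}

The same two restrictions appear in the work of Cacciafesta, de Suzzoni
and Noja \cite{CSN}, which concerns instantaneous Coulomb potentials and
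the coupling with the nuclear dynamics. Each reflects a real difficulty.
Above $\sqrt3/2$, that is for $Z\ge119$, the wave function has
singularities outside $H^1$, and their position and shape change with
time. When two uranium nuclei meet, their charges add up to
$\nu\simeq1.34$. There is no distinguished extension for this value, and
part of the wave function might fall into the collision point. To our
knowledge the existence of a unitary evolution has remained open in both
situations.

Here we construct it for arbitrary charges and an arbitrary choice of a
self-adjoint extension at each nucleus. Nuclei carrying the distinguished
extension may moreover collide, in any number, provided their velocities
at the collision are distinct. If all $|\nu_j|<1$, the resulting
propagator is the strong limit of the propagators with cut-off
potentials, so no choice enters it. Theorem \ref{main} contains the full
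statement.

The starting point is the method of Posilicano \cite{P} for the
Schr\"odinger equation with a moving point interaction. In a frame
attached to the singularity the motion becomes a drift $v\cdot\nabla$. If
the singular operator with drift has a domain independent of $v$, an
abstract theorem for constant domains applies. In \cite{P} this holds for
the form domain, and the theorem is Kisy\'nski's. Our operator is not
semibounded and is of the same order as the drift, so a translation is
not enough. However, a Lorentz contraction and a boost of the spinors,
with no change of the time variable, turn the massless equation for a
uniformly moving nucleus into
$$
i\gamma_v(1+\alpha\cdot v)\,\partial_t\phi=
\big(-i\alpha\cdot\nabla-\nu/|x|\big)\phi\,.
$$
The velocity now appears only in a positive weight. Acceleration adds a
drift which vanishes at the nucleus, and such a drift acts on the domain
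of every extension (Section 2). Kato's theorem, recalled in the Appendix,
then gives the evolution between collisions (Section 3).

At a collision we use the same idea in a frame which also shrinks with
the internuclear distance, as is done in nonrelativistic collision theory
\cite{SV}. In this frame the generator has a limit, and we prove that the
limit has no eigenfunctions inside the light cone. Together with Huygens'
principle, this shows that no probability is absorbed (Section 4).

\section{The Dirac--Coulomb operator with a drift}
In polar coordinates $x=r\omega$ one has (see \cite{T}, section 4.6)
\begin{equation}\label{polar}
\alpha\cdot\nabla=\alpha_\omega\Big(\partial_r+\frac{1-K}{r}\Big)\,,
\qquad\alpha_\omega:=\alpha\cdot\omega\,.
\end{equation}
Here $K=1-i\Sigma\cdot(x\wedge\nabla)$, $\Sigma$ being the spin matrices.
The operator $K$ is self-adjoint on $L^2(S^2;\CO^4)$ and anticommutes
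with $\alpha_\omega$. Its spectrum consists of the nonzero integers, each
of finite multiplicity.

\begin{theorem}\label{domain}
Let $h$ be a self-adjoint extension of $h^\circ_\nu$ and let $D$ be its
domain with the graph norm. Then $H^1\subset D$, and the elements of $D$
are in $H^1$ outside any neighborhood of the origin. There are
$\eta,C>0$ such that, for $\phi\in D$ supported in $B_1$,
\begin{equation}\label{weights}
\big\||x|\nabla\phi\big\|\le\big\||x|h\phi\big\|+C\|\phi\|\,,\qquad
\big\||x|^{-\eta}\phi\big\|\le C\|h\phi\|\,.
\end{equation}
Multiplication by a scalar $\chi\in C_0^\infty(\RE^3)$ is bounded on $D$
and compact from $D$ to $L^2$.
\end{theorem}
\begin{proof}
Since $D(h_\nu^\circ)$ is dense in $H^1$, Hardy's inequality gives
$H^1\subset D$. Away from the origin $h$ acts as a differential operator,
and $\|\alpha\cdot\nabla f\|=\|\nabla f\|$ gives the $H^1$ regularity.
Thus we may assume that $\phi$ is supported in $B_1$. For $x\ne0$,
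\begin{equation}\label{xphi}
\alpha\cdot\nabla(|x|\phi)=(\alpha_\omega+i\nu)\phi+i|x|h\phi\,.
\end{equation}
No nonzero element of $H^{-1}$ is supported at a point, so (\ref{xphi})
holds on $\RE^3$. This gives $|x|\phi\in H^1$ and the first inequality.

For the second one put $r=e^\sigma$, $z=r^{3/2}\phi$ and
$Y=i\alpha_\omega r^{3/2}h\phi$. These are $L^2$ functions of $\sigma$
with values in $L^2(S^2)$, they vanish for $\sigma>0$, and
$$
z'=Xz+e^\sigma Y\,,\qquad X:=\tfrac12+K+i\nu\alpha_\omega\,.
$$
Each eigenspace $\{K^2=k^2\}$, $k\ge1$, is invariant under $X$, and there
$(X-\frac12)^2=k^2-\nu^2$. Choose $\eta\in(0,1)$ such that no eigenvalue
of $X$ has real part in $(0,\eta]$. Then $(\eta+i\lambda-X)^{-1}$ is
bounded uniformly in $\lambda\in\RE$: use a Neumann series for
$k>|\nu|+1$, and note that the remaining space has finite dimension. By
Fourier transform the equation has a solution $\tilde z$ with
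$\|e^{-\eta\sigma}\tilde z\|\le C\|Y\|$. In each eigenspace $z-\tilde z$
solves the homogeneous equation and is square integrable at $-\infty$, so
it only contains exponents with real part greater than $\eta$. As
$e^{-\eta\sigma}(z-\tilde z)$ is square integrable at $+\infty$, we get
$z=\tilde z$.

Finally, $(\chi-\chi(0))\phi\in H^1$ by the first inequality, so
$\chi\phi\in D$ and
$h\chi\phi=\chi h\phi-i(\alpha\cdot\nabla\chi)\phi$. Compactness follows
from the second inequality and Rellich's theorem.
\end{proof}

For $a\in\RE^3$ and $|v|<1$ define the matrices
$$
\Lambda_v:=1-\frac{\gamma_v}{1+\gamma_v}\,v\otimes v\,,\qquad
S_v:=\big(\gamma_v(1+\alpha\cdot v)\big)^{1/2}\,.
$$
The first is the contraction by the factor $\gamma_v^{-1}$ along $v$.
With $\xi:=\Lambda_v^{-1}(x-a)$ put
$$
J_{a,v}\phi(x):=S_v\phi(\xi)\,,\qquad
C_{a,v}(x):=\frac{\gamma_v(1-\alpha\cdot v)}{|\xi|}\,.
$$
Note that $J_{a,v}^*J_{a,v}=\gamma_v^{-1}S_v^2$.

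\begin{theorem}
Let $a(t)$ and $v(t)$ be of class $C^1$, with $\dot a=v+\kappa a$ for a
constant $\kappa$. Then, omitting the indices, for $\xi\ne0$ one has
\begin{equation}\label{boost}
\begin{split}
J^{-1}\big(\partial_t&+(\alpha+\kappa x)\cdot\nabla-i\nu C_{a,v}\big)J\\
&=\partial_t+iS^{-2}h
+\big((\kappa-\Lambda^{-1}\dot\Lambda)\xi\big)\cdot\nabla+S^{-1}\dot S\,.
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
Split $\alpha$ into its components parallel and orthogonal to $v$. Then
$S=e^{\theta\alpha_\parallel/2}$, where $\tanh\theta=|v|$, and so
$$
S\alpha_\perp S=\alpha_\perp\,,\qquad
S\gamma(\alpha_\parallel-|v|)S=\alpha_\parallel\,,\qquad
S\gamma(1-\alpha\cdot v)S=1\,.
$$
Hence $((\alpha-v)\cdot\nabla-i\nu C_{a,v})J=iJS^{-2}h$. The other terms
come from the chain rule, since
$\partial_t\xi=-\Lambda^{-1}\dot\Lambda\xi-\Lambda^{-1}(v+\kappa a)$ and
$(x-a)\cdot\nabla_x=\xi\cdot\nabla_\xi$.
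\end{proof}

From now on a self-adjoint extension $h_j$ of $h^\circ_{\nu_j}$, with
domain $D_j$, is fixed for each $j$. A configuration is a family
$p=(a_j,v_j)_j$ with $|v_j|<1$ and distinct points $a_j$. We write
$J_j=J_{a_j,v_j}$ and define, with the usual norm of a sum of Hilbert
spaces,
$$
\DD_p:=H^1+\sum_jJ_jD_j\,.
$$
Let $\Omega$ be an open set containing the $a_j$. A first order
differential operator $A$ on $\Omega\setminus\{a_j\}_j$ will be called
{\it of Coulomb type} if it is formally symmetric and elliptic, has smooth
leading coefficients and a locally bounded term of order zero, and
satisfies, near $\xi=0$,
$$
J_j^*AJ_j=c_j(h_j+P_j)\,,\qquad P_j=b_j(\xi)\cdot\nabla+e_j(\xi)\,.
$$
Here $c_j>0$ is a constant, the matrix coefficients $b_j$ are linear in
$\xi$, and $e_j$ is bounded.

\begin{theorem}\label{sa}
Let $A$ be of Coulomb type. Then\p
1) $A$ is symmetric on the elements of $\DD_p$ with compact support in
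$\Omega$, and for $\chi\in C_0^\infty(\Omega)$, $f\in\DD_p$,
$$
\|\chi f\|_{\DD_p}\le C_\chi\big(\|Af\|_\Omega+\|f\|_\Omega\big)\,;
$$
2) if $\Omega=\RE^3$ and, outside a compact set, $A+i\alpha\cdot\nabla$
is a bounded multiplication operator, then $A$ is self-adjoint on
$\DD_p$.
\end{theorem}
\begin{proof}
Let $\theta\in C_0^\infty(B_\rho)$, $0\le\theta\le1$, equal $1$ near the
origin. By (\ref{weights}),
$$
\|\theta P_j\theta\phi\|\le C\rho\,\|h_j\phi\|+C_\theta\|\phi\|\,,
\qquad\phi\in D_j\,.
$$
Moreover $\theta P_j\theta$ is symmetric on $D_j$. Indeed it is formally
symmetric, and its commutator with $\theta(\xi/\epsilon)$ is bounded
uniformly in $\epsilon$ and supported in a ball which shrinks to a point.
So, for small $\rho$, the Kato--Rellich theorem shows that
$h_j+\theta P_j\theta$ is self-adjoint on $D_j$, with graph norm
equivalent to that of $h_j$. A partition of unity and interior elliptic
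estimates now give 1), as well as the symmetry in 2).

Let $f\in D(A^*)$ and let $\chi$ be real, smooth, and constant near each
$a_j$ and near infinity. Since $[A,\chi]$ is bounded, $\chi f\in D(A^*)$.
If $\chi$ vanishes near all the $a_j$, ellipticity gives
$\chi f\in H^1$. If $\chi$ is supported close enough to $a_j$, then
$J_j^{-1}\chi f$ lies in the domain of $(h_j+\theta P_j\theta)^*$, which
is $D_j$. Thus $f\in\DD_p$.
\end{proof}

\begin{remark}\label{frame}
The spaces $\DD_p$ can be identified by a local distortion, as in
\cite{H}. Fix $p^0=(a_j^0,v_j^0)_j$ and smooth functions
$0\le\chi_j\le1$ with small disjoint supports, $\chi_j=1$ near $a_j^0$.
Put
\begin{align*}
\Phi_p(y)&:=y+\sum_j\chi_j(y)
\big(a_j+\Lambda_{v_j}\Lambda_{v_j^0}^{-1}(y-a_j^0)-y\big)\,,\\
E_p(y)&:=1+\sum_j\chi_j(y)\big(S_{v_j}S_{v_j^0}^{-1}-1\big)\,.
\end{align*}
For $p$ near $p^0$ the formula $(T_pf)(\Phi_p(y)):=E_p(y)f(y)$ defines an
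automorphism of $L^2$ and of $H^1$, with $T_{p^0}=1$. If $\phi$ is
supported near the origin, then
$T_pJ_{a_j^0,v_j^0}\phi=J_{a_j,v_j}\phi$. Therefore
$T_p\DD_{p^0}=\DD_p$.
\end{remark}

\section{Nuclei which do not collide}
We call a potential {\it admissible} if it has the form
$$
V(t,x)=R_0(t,x)+\sum_j\big(-\nu_jC_{q_j(t),v_j(t)}(x)
+R_j(t,x-q_j(t))\big)\,,
$$
where the matrices $R_0$, $R_j$ are Hermitian, $R_0$ is $C^1$, $R_j(t,z)$
is $C^1$ for $z\ne0$, and, locally uniformly in $t$,
\begin{equation}\label{adm}
|R_0|+|\nabla_{t,x}R_0|+|R_j|+|\partial_tR_j|
+\min(1,|z|)\,|\nabla_zR_j|\le C\,.
\end{equation}

\begin{theorem}\label{LWadm}
The potential (\ref{LW}) is admissible.
\end{theorem}
\begin{proof}
Take $R_0=m\beta$. For $|z|\ge1$ the bounds follow from (\ref{paths}),
because $r_j$ is comparable with $|z|$ and $\nabla_{t,x}s_j$ is bounded.
Next write $z=r\omega$ and $t-s_j=r\lambda$. Then
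$$
\lambda=|\omega+\lambda w|\,,\qquad
w:=\int_0^1v_j(t-\theta r\lambda)\,d\theta\,.
$$
The $\lambda$-derivative of the right hand side is at most $v_*$ in
modulus. By the implicit function theorem $\lambda$ is a $C^2$ function
of $(t,r,\omega)$ up to $r=0$. So are $v_j(s_j)$ and the positive
function
$r_j/r=\gamma_{v_j(s_j)}(\lambda-v_j(s_j)\cdot(\omega+\lambda w))$. At
$r=0$ they take the values given by the uniform motion with velocity
$v_j(t)$, for which $r_j$ is the distance $|\Lambda_{v_j(t)}^{-1}z|$ in
the rest frame. Thus the $j$-th term of (\ref{LW}) is $F(t,r,\omega)/r$,
where $F$ is $C^2$ and $F(t,0,\omega)/r=-\nu_jC_{q_j(t),v_j(t)}$. Hence
$R_j=\int_0^1(\partial_rF)(t,\theta r,\omega)\,d\theta$ satisfies
(\ref{adm}).
\end{proof}

Let $I$ be an open interval without collisions. For $t\in I$ put
$p(t):=(q_j(t),v_j(t))_j$, $\DD(t):=\DD_{p(t)}$ and
$J_j(t):=J_{q_j(t),v_j(t)}$. We say that $u$ is {\it regular} if, locally
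in $t$,
\begin{equation}\label{regular}
u(t)=u_0(t)+\sum_jJ_j(t)\phi_j(t)\,,
\end{equation}
where $u_0\in C(H^1)\cap C^1(L^2)$, $\phi_j\in C(D_j)\cap C^1(L^2)$, and
the $\phi_j(t)$ are supported in a fixed ball. By Theorem \ref{domain}
this ball can be taken as small as we like, and smooth scalar functions
with bounded derivatives of all orders multiply regular functions into
regular functions. We always compute $\LL u$ away from the world lines.
By (\ref{boost}) and (\ref{weights}), it belongs to $C(I;L^2)$.

\begin{theorem}\label{apart}
Let $V$ be admissible. For $s\in I$ and $\psi\in\DD(s)$ there is exactly
one regular $u$ with $\LL u=0$ and $u(s)=\psi$. It is given by
$u(t)=U_{t,s}\psi$, where $U_{t,s}$, $(t,s)\in I^2$, is a strongly
continuous unitary propagator with $U_{t,s}\DD(s)=\DD(t)$. Moreover, for
every regular $u$,\p
1) for all $\psi\in L^2$,
\begin{equation}\label{green}
\frac{d}{dt}\,\langle U_{t,s}\psi,u(t)\rangle
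=\langle U_{t,s}\psi,\LL u(t)\rangle\,;
\end{equation}
2) if $\Omega_t:=\{|x-x_0|<t_0-t\}$ and $s\le t$, then
\begin{equation}\label{cone}
\|u(t)\|_{\Omega_t}\le\|u(s)\|_{\Omega_s}
+\int_s^t\|\LL u(\sigma)\|_{\Omega_\sigma}\,d\sigma\,.
\end{equation}
\end{theorem}
\begin{proof}
It is enough to work near a given $t_*\in I$. Take $p^0=p(t_*)$ and
$T=T_{p(t)}$. By Remark \ref{frame}, $u=Tf$ is regular if and only if
$f\in C(\DD_{p^0})\cap C^1(L^2)$. The operator $M(t):=T^*T$ is the
multiplication by a uniformly positive matrix, of class $C^2$ in $t$.
Since $\LL$ is formally skew-symmetric,
$$
T^*\LL T=M\partial_t+\tfrac12\dot M+iA(t)
$$
with $A(t)$ formally symmetric. Up to a positive factor, its principal
symbol at the covector $\zeta$ is
$$
E^*\big((\alpha-\partial_t\Phi)\cdot\zeta'\big)E\,,\qquad
\zeta':=({}^t\!D\Phi)^{-1}\zeta\,.
$$
If the supports of the $\chi_j$ are small, then $|\partial_t\Phi|<1$ and
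$A(t)$ is elliptic. By (\ref{boost}) with $\kappa=0$ it is of Coulomb
type for the configuration $p^0$, with $c_j=\gamma_{v_j(t)}^{-1}$. By
Theorem \ref{sa}, $A(t)$ is self-adjoint on the time-independent domain
$\DD_{p^0}$.

Consequently $M^{-1}A$ is self-adjoint for the scalar product
$\langle\cdot,M(t)\,\cdot\rangle$. By (\ref{boost}), (\ref{weights}) and
(\ref{adm}), the map $t\mapsto M^{-1}(A-\frac i2\dot M)f$ is $C^1$ for
each $f\in\DD_{p^0}$. Kato's theorem (see the Appendix) provides a
propagator $\tilde U_{t,s}$ for these operators, and we set
$$
U_{t,s}:=T_{p(t)}\tilde U_{t,s}T_{p(s)}^{-1}\,.
$$
For regular $u_1$, $u_2$ the symmetry of $A(t)$ gives
$$
\frac{d}{dt}\,\langle u_1,u_2\rangle
=\langle\LL u_1,u_2\rangle+\langle u_1,\LL u_2\rangle\,.
$$
This yields uniqueness, unitarity and, by density, (\ref{green}). Now
take $u_1=u$ and $u_2=\chi u$, where
$\chi=\chi_0\big(t+(|x-x_0|^2+\epsilon^2)^{1/2}\big)$ and $\chi_0$ is a
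smooth step function decreasing from $1$ to $0$. The matrix
$(\partial_t+\alpha\cdot\nabla)\chi$ is nonpositive, so
$\frac{d}{dt}\langle u,\chi u\rangle\le
2\,\mathrm{Re}\langle\LL u,\chi u\rangle$. Letting $\chi$ tend to the
indicator function of the cone we obtain (\ref{cone}).
\end{proof}

In the next section a {\it solution} is a function
$\psi(t)=U_{t,s}\psi$ with $\psi\in L^2$. By (\ref{cone}) and density,
$\|\psi(t)\|_{\Omega_t}$ is nonincreasing for every solution.

\section{Colliding nuclei}
Let $V$ be admissible. We assume that, for $j\ne k$,
\begin{equation}\label{H}
q_j(t)=q_k(t)\quad\Rightarrow\quad
\begin{cases}v_j(t)\ne v_k(t)\,,\\
D_j\text{ and }D_k\text{ are dilation invariant.}\end{cases}
\end{equation}
The collision times then form a closed discrete set. The domain of the
distinguished extension is dilation invariant, by its characterization in
Theorem \ref{static}.

Suppose that the nuclei $1,\dots,n$, and no others, are at $x=0$ when
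$t=0$. Put $v_j^0:=v_j(0)$ and $p^0:=(-v_j^0,v_j^0)_{j\le n}$. This is a
configuration in $B:=B_1$. The tangent uniform motions produce the
potential
$$
V^0(t,x):=-\sum_{j\le n}\nu_jC_{tv_j^0,v_j^0}(x)\,.
$$
Near the backward light cone $V^0$ is almost a pure gauge. To see this,
fix $r_0\in(v_*,1)$ and put, for $t<0$ and $|x|\le|t|$,
$$
\tau_j:=\gamma_{v_j^0}(t-v_j^0\cdot x)<0\,,\qquad
\Theta:=\sum_{j\le n}\nu_j\log|\tau_j|\,.
$$
The numerator of $C_{tv_j^0,v_j^0}$ is
$(\partial_t+\alpha\cdot\nabla)\tau_j$ and its denominator is
$(\tau_j^2-t^2+|x|^2)^{1/2}$. Hence
$W:=V^0-(\partial_t+\alpha\cdot\nabla)\Theta$ satisfies
\begin{equation}\label{gauge}
|W(t,x)|\le C\,\frac{|t|-|x|}{t^2}\,,\qquad r_0|t|\le|x|\le|t|\,.
\end{equation}
The limit generator in the shrinking frame will be
$$
G:=-i(\alpha+y)\cdot\nabla-\tfrac32\,i+V^0(-1,y)\,,\qquad y\in B\,.
$$
It is formally symmetric and elliptic in $B$. By (\ref{boost}), with
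$\kappa=1$ and $a=-v$ constant, it is of Coulomb type for $p^0$.

\begin{theorem}\label{rellich}
Let $\lambda\in\RE$ and $F\in L^2(B)$. If $\chi F\in\DD_{p^0}$ for all
$\chi\in C_0^\infty(B)$ and $GF=\lambda F$, then $F=0$.
\end{theorem}
\begin{proof}
We reduce the statement to unique continuation from the infinity of
hyperbolic space (compare \cite{M} for the Laplacian).

{\it Step 1.} The function
$e^{i\Theta}|t|^{-3/2+i\lambda}F(x/|t|)$ is annihilated by
$\partial_t+\alpha\cdot\nabla+iW$. Therefore
$\tilde F:=e^{i\Theta(-1,\cdot)}F$ satisfies
$$
\big((\alpha+y)\cdot\nabla+\tfrac32-i\mu+iW(-1,y)\big)\tilde F=0\,,
\qquad\mu:=\lambda+\sum_{j\le n}\nu_j\,,
$$
and is smooth for $r_0<|y|<1$. By (\ref{polar}), $r\tilde F$ is
annihilated by
$$
(r+\alpha_\omega)\partial_r+\tfrac12-i\mu-\alpha_\omega K/r+iW\,.
$$
With $Q:=(1+r\alpha_\omega)^{1/2}$ one has
$$
(r+\alpha_\omega)\partial_r+\tfrac12=\alpha_\omega Q\,\partial_r\,Q\,,
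\quad Q^{-1}KQ^{-1}=\frac{K}{\sqrt{1-r^2}}\,,\quad
\alpha_\omega Q^{-2}=\frac{\alpha_\omega-r}{1-r^2}\,.
$$
Put $r=\tanh\rho$ and $w(\rho):=(\cosh\rho)^{i\mu}\,Q\,r\tilde F$, an
$L^2(S^2)$-valued function. Using (\ref{gauge}) we find, for $\rho$
larger than some $\rho_1\ge1$,
\begin{equation}\label{ode}
w'=\big(i\mu\alpha_\omega+bK+R(\rho)\big)w\,,\qquad
b:=\frac1{\sinh\rho}\,,\quad\|R(\rho)\|\le Ce^{-2\rho}\,.
\end{equation}

The symmetry of $G$ gives $\langle[G,\chi]F,F\rangle=0$ for real radial
$\chi\in C_0^\infty(B)$. Thus the flux vanishes on each sphere of radius
$r>r_0$:
$$
\langle w,\alpha_\omega w\rangle_{S^2}
=r^2\langle F,(r+\alpha_\omega)F\rangle_{S^2}=0\,.
$$
So half of $\|w\|_{S^2}^2$ lies in the subspace $\alpha_\omega=-1$, where
$Q^2=1-r$. Hence $\|w\|_{S^2}^2\le2(1-r)r^2\|F\|_{S^2}^2$. Since
$dr=(1-r^2)\,d\rho$, we get $w\in L^2(d\rho)$.

{\it Step 2.} Let $z\in L^2((\rho_1,\infty);L^2(S^2))$ be smooth and
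vanish near $\rho_1$, and let $Y:=z'-(i\mu\alpha_\omega+bK)z$. We claim
that for $\ell\ge1$
\begin{equation}\label{carleman}
\|e^{\ell\rho}z\|\le C_\ell\,\|e^{\ell\rho}Y\|\,,\qquad
\lim_{\ell\to\infty}C_\ell=0\,.
\end{equation}
Assume that the right hand side is finite and put $Z:=e^{\ell\rho}z$. It
suffices to work in the invariant space $\{K^2=k^2\}$, $k\ge1$, with
constants independent of $k$. Note that $b\le-b'\le2b$.

Let $\rho_*\ge\rho_1$ be the first point where $kb\le\ell+|\mu|+1$. Then
$\int_{\rho_*}^\infty kb\le\ell+|\mu|+1$. Since $|z|'\ge-kb|z|-|Y|$ and
$\liminf_{\rho\to\infty}|z|=0$, Gronwall's lemma gives
$|z(\rho)|\le C_\ell\int_\rho^\infty|Y|$ for $\rho\ge\rho_*$. This bounds
$Z$ in $L^2\cap L^\infty(\rho_*,\infty)$ by $C_\ell\|e^{\ell\rho}Y\|$. On
$(\rho_1,\rho_*)$ we integrate the inequality
$$
\frac1{2k}\,\langle Z,KZ\rangle_{S^2}'
\ge(kb-\ell-|\mu|)|Z|^2-|Z|\,|e^{\ell\rho}Y|
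\ge|Z|^2-|Z|\,|e^{\ell\rho}Y|\,.
$$
This proves the estimate with some finite $C_\ell$. In particular
$Z\in H^1$, so we may integrate by parts:
$$
\|Z'-(\ell+bK)Z\|^2=\|Z'\|^2
+\big\langle Z,\big((\ell+bK)^2+b'K\big)Z\big\rangle
\ge(\ell-\tfrac14)\|Z\|^2\,.
$$
We used $(\ell-kb)^2+kb\ge\ell-\frac14$ where $K=-k$, and
$(\ell+kb)^2-2kb\ge\ell^2$ where $K=k$. As
$Z'-(\ell+bK)Z=e^{\ell\rho}Y+i\mu\alpha_\omega Z$, for large $\ell$ we can
take $C_\ell=((\ell-\frac14)^{1/2}-|\mu|)^{-1}$.

{\it Step 3.} Apply (\ref{carleman}) to $z=\zeta w$, where $\zeta$
vanishes near $\rho_1$ and equals $1$ beyond $\rho_1+1$. Then
$Y=\zeta'w+Rz$. By the decay of $R$ and induction,
$e^{\ell\rho}z\in L^2$ for all $\ell$. For large $\ell$ the term $Rz$ can
be absorbed, which leaves $\|e^{\ell\rho}z\|\le Ce^{\ell(\rho_1+1)}$.
Hence $w=0$ beyond $\rho_1+1$, that is, $F=0$ near $\partial B$. The
operator $G$ is elliptic with real analytic coefficients in the connected
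set $B\setminus\{-v_j^0\}_{j\le n}$. So $F$ is analytic there and
vanishes identically.
\end{proof}

For a function $\psi(t,x)$ defined for small $t<0$ we write
$$
t=-e^{-s}\,,\qquad g(s,y):=|t|^{3/2}\psi(t,|t|y)\,.
$$
The next result is of RAGE type.

\begin{theorem}\label{decay}
For every solution $\psi$, every $r<1$ and $s_0$ large,
$$
\lim_{L\to\infty}\frac1L\int_{s_0}^L\|g(s)\|^2_{B_r}\,ds=0\,.
$$
\end{theorem}
\begin{proof}
By density we may take $\psi$ regular. In the new variables $|t|\LL$
becomes
$$
\tilde\LL=\partial_s+(\alpha+y)\cdot\nabla+\tfrac32+i|t|V(t,|t|y)\,.
$$
For large $s$ only the first $n$ nuclei lie in $B_2$. Their positions are
$$
a_j(s)=\frac{q_j(t)}{|t|}=-\int_0^1v_j(\theta t)\,d\theta\,,\qquad
a_j'=v_j+a_j\,.
$$
With $p(s):=(a_j(s),v_j(t))_{j\le n}$, the quantities $p-p^0$, $p'$ and
$p''$ are $O(e^{-s})$. Take the $\chi_j$ of Remark \ref{frame} supported
in $B_{r_0}$ and put
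$$
f:=T_{p(s)}^{-1}(\chi g)\,,\qquad
\partial_s+iG(s):=T_{p(s)}^{-1}\tilde\LL\,T_{p(s)}\,,
$$
where $\chi\in C_0^\infty(B_2)$ equals $1$ near $\overline B$. Then
$f'=-iG(s)f$ in $B$. By (\ref{H}) and the homogeneity of $h_j$, dilations
act strongly continuously on $D_j$. By (\ref{weights}) they are
differentiable in $L^2$ on its compactly supported elements. Hence, for
functions supported in $B_2$, regularity in the old variables means
membership in $C(\DD_{p^0})\cap C^1(L^2)$ in the new ones.

Put $\|F\|_*:=\|F\|_B+\|GF\|_B$. We claim that, for $F\in\DD_{p^0}$,
\begin{equation}\label{conv}
\|(G(s)-G)F\|_B+\|G'(s)F\|_B\le Ce^{-s}\|F\|_*\,.
\end{equation}
Near the $j$-th nucleus, by (\ref{boost}) with $\kappa=1$, both operators
are combinations of $h_j$, $\xi_k\partial_l$ and the identity, with
matrix coefficients which are $O(e^{-s})$. For the term
$|t|R_j(t,|t|\Lambda_{v_j}\xi)$ this uses (\ref{adm}). In the rest of $B$
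they are first order operators with coefficients $O(e^{-s})$, and they
have order zero outside $B_{r_0}$. So (\ref{conv}) follows from
(\ref{weights}) and Theorem \ref{sa}.

The difference quotient $f_\epsilon(s):=(f(s+\epsilon)-f(s))/\epsilon$
satisfies in $B$
$$
(\partial_s+iG(s))f_\epsilon
=-i\epsilon^{-1}\big(G(s+\epsilon)-G(s)\big)f(s+\epsilon)\,.
$$
We apply (\ref{cone}), on the cone $|x|<|t|$, to the regular function
which corresponds to $T_{p(s)}f_\epsilon$. Letting $\epsilon\downarrow0$
we get
$$
\|f'(s)\|_B\le C+C\int_{s_0}^se^{-\sigma}\|f(\sigma)\|_*\,d\sigma\,.
$$
By (\ref{conv}), $\|f\|_*\le2(\|f\|_B+\|f'\|_B)$ for large $s$.
Gronwall's lemma now shows that $\|f'\|_B$ and $\|f\|_*$ are bounded.
Therefore $\|f'+iGf\|_B=O(e^{-s})$.

Let $\zeta\in C_0^\infty(\frac12,3)$ equal $1$ on $[1,2]$ and define
$$
F_L(\lambda):=(2\pi L)^{-1/2}\int e^{i\lambda s}\zeta(s/L)f(s)\,ds
\ \in\DD_{p^0}\,.
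$$
By Plancherel's theorem, as $L\to\infty$,
$$
\int(1+\lambda^2)\|F_L\|_B^2\,d\lambda\le C\,,\qquad
\int\|(G-\lambda)F_L\|_B^2\,d\lambda\to0\,.
$$
Given $\eta,\lambda_0>0$ there is $C'$ such that
$$
\|F\|_{B_r}\le\eta\|F\|_B+C'\|(G-\lambda)F\|_B\,,\qquad
F\in\DD_{p^0}\,,\ |\lambda|\le\lambda_0\,.
$$
Otherwise there would be $F_k$, $\lambda_k$ with $\|F_k\|_{B_r}=1$,
$\|F_k\|_B\le1/\eta$ and $\|(G-\lambda_k)F_k\|_B\to0$. By Theorems
\ref{sa} and \ref{domain}, a subsequence would converge, locally in $B$,
weakly in $\DD_{p^0}$ and strongly in $L^2$. Its limit would contradict
Theorem \ref{rellich}. We conclude that
$$
\limsup_{L\to\infty}\frac1L\int_L^{2L}\|f\|_{B_r}^2\,ds
\le\limsup_{L\to\infty}\int\|F_L\|_{B_r}^2\,d\lambda
\le C(\eta^2+\lambda_0^{-2})\,,
$$
so the left hand side is zero. Since $\|g\|_{B_r}\le C\|f\|_{B_r}$ for
$r\ge r_0$, a sum over dyadic intervals ends the proof.
\end{proof}

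\begin{theorem}\label{through}
Let $0$ be the only collision time in $[-\delta,\delta]$. Then the strong
limits of $U_{t,-\delta}$ as $t\uparrow0$ and of $U_{t,\delta}$ as
$t\downarrow0$ exist and are unitary.
\end{theorem}
\begin{proof}
The reflection $\psi(t,x)\mapsto\psi(-t,-x)$ replaces $V$ by
$-V(-t,-x)$, $q_j(t)$ by $-q_j(-t)$, $\nu_j$ by $-\nu_j$, and $D_j$ by
its mirror image. It preserves our hypotheses, so we only treat $t<0$.

{\it Step 1.} Let $\phi\in C_0^\infty$ vanish near all the points
$q_j(0)$. By (\ref{green}),
$\frac{d}{dt}U_{-\delta,t}\phi=U_{-\delta,t}\LL\phi$, and this is bounded
near $t=0$. By density $U_{-\delta,t}$ converges strongly to an isometry.
If that isometry is onto, the adjoints converge strongly too and we are
done. A vector orthogonal to its range is the initial value of a solution
$\psi$ such that $\psi(t)\to0$ weakly as $t\uparrow0$. We must show that
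$\psi=0$.

{\it Step 2.} Let $\mathcal C$ be the finite set of collision points at
time $0$. We claim that $\psi(t_1)$ is supported in
$\{\mathrm{dist}(x,\mathcal C)\le|t_1|\}$ for each $t_1<0$. Let
$\phi\in C_0^\infty$ be supported outside this set. By (\ref{cone}), the
regular solution $U_{t,t_1}\phi$ vanishes on a fixed neighborhood of
$\mathcal C$ for $t_1\le t<0$. For small $|t|$ it is therefore also a
regular solution of the problem in which the potentials of the colliding
nuclei are smoothly switched off near $\mathcal C$ and included in $R_0$.
That problem has no collision at $t=0$. By Theorem \ref{apart},
$U_{t,t_1}\phi$ converges in norm as $t\uparrow0$. Hence
$$
\langle\psi(t_1),\phi\rangle
=\lim_{t\uparrow0}\,\langle\psi(t),U_{t,t_1}\phi\rangle=0\,.
$$
For small $|t|$ the balls $\{|x-c|<|t|\}$, $c\in\mathcal C$, are
disjoint. The norm of $\psi(t)$ in each of them is nonincreasing and the
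total norm is constant, so each is constant. Take $c=0$. It remains to
prove that the constant $P:=\|\psi(t)\|^2_{B_{|t|}}$ is zero.

{\it Step 3.} We compare $\psi$ with a free incoming wave, in the spirit
of Enss \cite{E}. We are free to decrease $\delta$. For $-\delta<t_1<0$
let $u$ solve $(\partial_t+\alpha\cdot\nabla)u=0$, with $u(t_1)$ equal to
$e^{i\Theta}\psi(t_1)$ in $B_{|t_1|}$ and to zero outside. Then
$\|u(t)\|^2=P$ and, by the strong Huygens principle,
\begin{equation}\label{huygens}
\mathrm{supp}\,u(t)\subset\{|t|-2|t_1|\le|x|\le|t|\}\,,\qquad t\le t_1\,.
\end{equation}
Fix $r_1\in(r_0,1)$ and a smooth $0\le\vartheta\le1$ which vanishes on
$B_{r_0}$ and equals $1$ outside $B_{r_1}$. Put
$\phi:=\vartheta(x/|t|)e^{-i\Theta}u$. Since $q_j(t)-tv_j^0=O(t^2)$ and
$v_j(t)-v_j^0=O(t)$, the difference $V-V^0$ is bounded on
$r_0|t|\le|x|\le|t|$. The derivatives of $\vartheta(x/|t|)$ are
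$O(1/|t|)$ and vanish for $|x|>r_1|t|$. Thus (\ref{gauge}) gives
\begin{equation}\label{error}
|\LL\phi|\le C\Big(1+\frac{|t|-|x|}{t^2}\Big)|u|\,,
\end{equation}
with $C$ independent of $\delta$ and $t_1$. Approximating $u(t_1)$ by
elements of $C_0^\infty(B_{|t_1|})$, we obtain from (\ref{green})
$$
\langle\psi(t_1),\phi(t_1)\rangle
=\langle\psi(-\delta),\phi(-\delta)\rangle
+\int_{-\delta}^{t_1}\langle\psi,\LL\phi\rangle\,dt\,.
$$
Write $t_1=-e^{-s_1}$ and let $r_1<r<1$, $\ell>0$. The left hand side is
at least $P-\|g(s_1)\|_{B_r}^2$. The first term on the right tends to
zero as $s_1\to\infty$, because the shell (\ref{huygens}) becomes thin.
In the integral we use (\ref{error}). Where $|t|\ge e^\ell|t_1|$ we bound
$|t|-|x|$ by $2|t_1|$. For the remaining times we separate $|x|<r|t|$
from $|x|\ge r|t|$. The result is
\begin{align*}
P\le{}&CP\big(\delta+e^{-\ell}+(1-r)\ell\big)+\|g(s_1)\|^2_{B_r}\\
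&+C\sqrt P\int_{s_1-\ell}^{s_1}\|g(s)\|_{B_r}\,ds+o(1)\,.
\end{align*}
Choose $\delta$, $\ell$ and then $r$ so that the first term is at most
$P/2$. By Theorem \ref{decay}, the average of the other terms over
$s_1\in[L,2L]$ tends to zero as $L\to\infty$. Therefore $P=0$.
\end{proof}

\section{The Dirac equation with moving point nuclei}
We return to the potential (\ref{LW}). Let $V^\epsilon$ be obtained from
it by replacing each $r_j$ with $\max(r_j,\epsilon)$, and let
$\LL^\epsilon$ be the corresponding operator. Since $V^\epsilon$ is
bounded and continuous, the Dyson series defines its unitary propagator
$U^\epsilon_{t,s}$.

\begin{theorem}\label{main}
Let $\nu_1,\dots,\nu_N\in\RE$, let $h_j$ be any self-adjoint extension of
$h^\circ_{\nu_j}$, and assume (\ref{paths}) and (\ref{H}). Then there is
exactly one strongly continuous unitary propagator $U_{t,s}$ on $L^2$,
$(t,s)\in\RE^2$, with the following property:\p
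1) on every open interval without collisions $U_{t,s}\DD(s)=\DD(t)$ and,
for $\psi\in\DD(s)$, $t\mapsto U_{t,s}\psi$ is the unique regular
solution of (\ref{dirac}) equal to $\psi$ at time $s$.\p
Suppose in addition that all $|\nu_j|<1$ and that all $h_j$ are
distinguished, so that (\ref{H}) only asks colliding nuclei to have
distinct velocities. Then\p
2) $$\forall\,\psi\in L^2\,,\ \forall\,(t,s)\in\RE^2\,,\qquad
\lim_{\epsilon\downarrow0}\,\|U^\epsilon_{t,s}\psi-U_{t,s}\psi\|=0\,;$$
3) if $\psi\in C([s,t];L^2)$ solves (\ref{dirac}) in the sense of
distributions away from the world lines, and
$$
\sum_j\int_s^t\!\!\int_{\RE^3}\frac{|\psi(\sigma,x)|^2}{|x-q_j(\sigma)|}
\,dx\,d\sigma<\infty\,,
$$
then $\psi(t)=U_{t,s}\psi(s)$.
\end{theorem}
\begin{proof}
Theorems \ref{LWadm} and \ref{apart} give $U_{t,s}$ between consecutive
collision times. By Theorem \ref{through} it extends to the endpoints,
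strongly continuously and unitarily. The composition law then defines it
on $\RE^2$. It is unique because $\DD(s)$ is dense and the collision
times are isolated.

To prove 2), first let $[s,t]$ be a short interval without collisions. It
suffices to show that, for $u$ regular near $[s,t]$,
\begin{equation}\label{limsup}
\limsup_{\epsilon\downarrow0}\,\|U^\epsilon_{t,s}u(s)-u(t)\|
\le\int_s^t\|\LL u\|\,d\sigma\,.
\end{equation}
Write $u$ as in (\ref{regular}), with the $\phi_j$ supported in a small
ball. By mollifying in time we may assume $\phi_j\in C^1(D_j)$. Let
$\theta$ be a cut-off with small support, equal to $1$ near that ball,
and put
$$
\phi_j^\epsilon:=\theta\,(h^\epsilon_{\nu_j}+i)^{-1}(h_j+i)\phi_j\,,
\qquad u^\epsilon:=u_0+\sum_jJ_j\phi_j^\epsilon\,.
$$
Then $u^\epsilon\in C(H^1)\cap C^1(L^2)$. By Theorem \ref{static},
$\phi^\epsilon_j\to\phi_j$ in $C^1(L^2)$ and
$h^\epsilon_{\nu_j}\phi^\epsilon_j\to h_j\phi_j$ in $C(L^2)$. Identity
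(\ref{xphi}) holds for $h^\epsilon_{\nu}$ with
$\nu\min(1,|x|/\epsilon)$ in place of $\nu$. It shows that
$|\xi|\nabla\phi^\epsilon_j\to|\xi|\nabla\phi_j$ in $C(L^2)$.

By the proof of Theorem \ref{LWadm}, near the $j$-th nucleus
$r_j=|\xi|+O(|\xi|^2)$, and the retarded velocity differs from the
present one by $O(|\xi|)$. So there
$$
V^\epsilon+\nu_j\min(1,|\xi|/\epsilon)\,C_{q_j,v_j}
$$
is bounded uniformly in $\epsilon$ and converges pointwise to
$V+\nu_jC_{q_j,v_j}$. Formula (\ref{boost}) remains true when $C_{a,v}$
is cut off in this way and $h$ is replaced by $h^\epsilon_\nu$. Finally
$V^\epsilon u_0\to Vu_0$ by Hardy's inequality and dominated convergence.
Altogether $u^\epsilon\to u$ in $C(L^2)$ and
$\LL^\epsilon u^\epsilon\to\LL u$ in $L^1(L^2)$. Duhamel's formula gives
(\ref{limsup}).

Now let $0$ be a collision time and let $\phi\in C_0^\infty$ vanish near
the points $q_j(0)$. For small $|\sigma|$, uniformly in $\epsilon$,
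$$
\|U^\epsilon_{\sigma,0}\phi-\phi\|+\|U_{\sigma,0}\phi-\phi\|
\le C|\sigma|\,.
$$
If $t$ is small and $\sigma$ lies strictly between $0$ and $t$, the case
already treated gives
$\limsup_\epsilon\|U^\epsilon_{t,0}\phi-U_{t,0}\phi\|\le C|\sigma|$.
Hence $U^\epsilon_{t,0}\to U_{t,0}$ strongly. The limit is unitary by
Theorem \ref{through}, so also $U^\epsilon_{0,t}\to U_{0,t}$ strongly.
Point 2) follows by composition.

For 3), by continuity we may assume that $[s,t]$ contains no collision
time. Let $u$ be a regular solution. Let $\theta\in C_0^\infty(B_1)$
equal $1$ near the origin, and put
$\chi_\epsilon:=\prod_j(1-\theta((x-q_j)/\epsilon))$. After
mollification, $\chi_\epsilon u$ can be used as a test function. The
variation of $\langle\psi,\chi_\epsilon u\rangle$ between $s$ and $t$ is
therefore bounded by
$$
C\sum_j\int_s^t\!\!\int_{|x-q_j|<\epsilon}
\frac{|\psi|\,|u|}{|x-q_j|}\,dx\,d\sigma\,.
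$$
This tends to zero with $\epsilon$, because $|x|^{-1/2}$ is bounded from
$D_j$ to $L^2$ by the closed graph theorem. So
$\langle\psi(t),U_{t,s}\phi\rangle=\langle\psi(s),\phi\rangle$ for all
$\phi\in\DD(s)$, which proves 3).
\end{proof}

\begin{remark}
If the nuclei never meet, (\ref{H}) is void and no condition on the
charges or the extensions is left. If moreover all $|\nu_j|<\sqrt3/2$,
then $\DD(t)=H^1$ and we are in the setting of \cite{KY}. We make no
claim about collisions at zero relative velocity, or about collisions of
nuclei whose domains are not dilation invariant. The instantaneous
potentials of \cite{CSN} are not covered either, since they do not reduce
to a Coulomb potential in the rest frame.
\end{remark}

\section{Appendix: Kato's theorem}
We state the abstract result in the form used in Section 3. Its
hypotheses make both families $\pm iG(t)$ stable (see \cite{K}, section
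3), so it follows from \cite{Pa}, Chapter 5, Theorem 4.8, applied in the
two directions of time. By a strongly continuous propagator we mean a
family of bounded operators, jointly strongly continuous in $(t,s)$, such
that $U_{s,s}=1$ and $U_{t,r}U_{r,s}=U_{t,s}$.

\begin{theorem}
Let $I$ be a compact interval and let $\|\cdot\|_t$, $t\in I$, be
equivalent Hilbert norms on a Hilbert space $\mathcal H$, with
$\|f\|_t\le e^{c|t-s|}\|f\|_s$. Let $G(t)$, $t\in I$, be operators with a
common domain $\DD$. Suppose that\p
1) $G(t)$ is the sum of an operator which is self-adjoint with respect to
$\|\cdot\|_t$ and of a bounded operator of norm at most $c$;\p
2) $t\mapsto G(t)f$ belongs to $C^1(I;\mathcal H)$ for every
$f\in\DD$.\p
Then there is a unique strongly continuous propagator $\tilde U_{t,s}$ on
$\mathcal H$ such that $\tilde U_{t,s}\DD=\DD$ and, for $f\in\DD$, the
map $t\mapsto\tilde U_{t,s}f$ belongs to
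$C(I;\DD)\cap C^1(I;\mathcal H)$ and satisfies
$$
i\,\frac{d}{dt}\,\tilde U_{t,s}f=G(t)\tilde U_{t,s}f\,.
$$
Here $\DD$ carries any of the equivalent graph norms.
\end{theorem}

\end{document}
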